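\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,dsfont}
\usepackage[round,authoryear]{natbib}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pv}{\mathtt{pv}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\title{Family-wise error rates of tree-based scan statistics\\ when effects can cancel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

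\begin{abstract}
Tree-based scan statistics (TBSSs) screen a hierarchy of health outcomes for harmful effects of a drug and report an adjusted p-value at each node. Russo et al.\ (2026) proved that these p-values control the family-wise error rate (FWER) in the strong sense, provided that effects on different leaves never cancel. We show that this assumption can be deleted if and only if any two nodes of the hierarchy are nested or disjoint. On every other hierarchy, a TBSS of nominal level $\alpha$ can have FWER approaching $2\alpha-\alpha^2$ or more. For an arbitrary hierarchy we bound the FWER of the one-sided Poisson TBSS by $1-(1-\alpha)^d$, where $d$ counts the axes of the hierarchy that pass through a leaf. The bound allows cancelling effects and co-occurring outcomes, and it is sharp for every $d$. A small change to the Monte Carlo scheme restores level $\alpha$ on all hierarchies. Finally, we prove finite-sample strong control on trees, again allowing cancellation, for Cox and exponential TBSSs calibrated by reassigning exposure labels.
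\end{abstract}

\section{Introduction}
Tree-based scan statistics (TBSSs) were introduced by \citet{kulldorff} to search a hierarchy of outcomes for an excess of events, and they are now common in drug and vaccine safety surveillance. A statistic is computed at each node and compared with the distribution of the largest statistic under the global null hypothesis. Investigators follow up the individual nodes with small p-values. The guarantee they need is therefore strong control of the family-wise error rate (FWER): a false alert should be unlikely whatever the drug does elsewhere in the hierarchy.

\citet[Proposition~1]{russo} obtained such a guarantee for independent leaves, assuming that a node is null only when all of its leaves are null. This excludes effects that offset each other, as happens when a drug changes which of two neighboring codes is recorded without changing the frequency of the underlying event. Cancellation does not require the mirror-image configuration that those authors discuss. If two Poisson leaves have expected counts $(2,2)$ and true means $(1,3)$, their parent is null and neither leaf is. For the one-sided hypothesis of no increased risk, the assumption fails on an open set of parameters, for instance near the means $(1,2.5)$. \citet{russo} also name the independence of the leaves as a limitation.

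Related guarantees rest on similar conditions. The max-$T$ method of \citet{wy} uses subset pivotality, and the permutation results of \citet{rw} and \citet{wt} require a joint invariance of the data belonging to the true hypotheses. Marginal hypotheses alone are known to be insufficient in general \citep{huang,kaizar}. \citet{picard} prove strong control for scans of Poisson processes, calling a window null when there is no effect at any of its points. The hierarchical procedures of \citet{meinshausen} and \citet{meijer} likewise test intersections of leaf hypotheses. We ask what a TBSS guarantees when the hypothesis at a node concerns only the aggregate outcome at that node.

The answer depends on the shape of the hierarchy. On a tree, such as ICD-10, no assumption about cancellation is needed (Proposition~\ref{p:tree}). For the one-sided Poisson TBSS, independence of the leaves can be dropped as well. On a general hierarchy that test has FWER at most $1-(1-\alpha)^d$, where $d$ measures how many axes pass through one leaf (Proposition~\ref{p:upper}). A matching construction shows that the bound is sharp, and that a single pair of partly overlapping nodes is enough to lose control (Proposition~\ref{p:worst}). This matters for multi-axial terminologies such as the Medical Dictionary for Regulatory Activities (MedDRA), and we give a calibration that is valid for them (Proposition~\ref{p:repair}). The same dichotomy holds for time-to-event analyses, in which the reference distribution is computed from the data (Propositions~\ref{p:surv} and~\ref{p:survlow}). Our upper bounds combine the inequalities of \citet{harris} and \citet{finner} with a comparison of Slepian type, of the kind developed for infinitely divisible vectors by \citet{st}.

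Section~\ref{s:tbss} treats TBSSs with a known reference distribution, and Section~\ref{s:surv} treats time-to-event data. Section~\ref{s:num} gives a numerical illustration and Section~\ref{s:disc} states what remains open. All proofs are in the Supplementary Material.

\section{Tree-based scan statistics}\label{s:tbss}
We follow the notation of \citet{russo}. The hierarchy is a finite directed acyclic graph with leaves $\Lf$. The tested nodes form a set $\G$, which may or may not include the leaves, and $\Lf_g$ is the set of leaves below node $g$. A family of sets is \emph{laminar} if any two of them are nested or disjoint. We call the hierarchy laminar if $\{\Lf_g\}_{g\in\G}$ is laminar. This is the case whenever each node has at most one parent.

The leaf summaries $D^{(\ell)}$ are independent random vectors with non-negative entries, such as event counts and person-times. Node $g$ has the summary $D^{(g)}=\sum_{\ell\in\Lf_g}D^{(\ell)}$ and a statistic $T_g=T_g(D^{(g)})$. The global null specifies independent non-negative reference summaries $D_*^{(\ell)}$, which are aggregated in the same way. The hypothesis at node $g$ is $H_{0g}: D^{(g)}\eqd D_*^{(g)}$. With $T^*=\max_{g\in\G}T_g(D_*^{(g)})$, the exact and the Monte Carlo p-values are
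\begin{equation}\label{e:pv}
\pv_g=\pr(T^*\ge T_g^{\rm obs})
\qquad\text{and}\qquad
\pv_g=\frac{1+\sum_{r=1}^R\ind\{T^{(r)}\ge T_g^{\rm obs}\}}{R+1},
\end{equation}
where $T^{(1)},\dots,T^{(R)}$ are independent copies of $T^*$. Node $g$ is an \emph{alert} if $\pv_g\le\alpha$, where $0<\alpha<1$. The FWER is the probability of an alert at some node whose hypothesis is true. Unless we say otherwise, upper bounds hold for both versions of \eqref{e:pv} and for every $R$.

\subsection{Family-wise error rate control}\label{s:fwer}
Let $\I_0$ be the set of tested nodes at which $H_{0g}$ is true, and let $\Lf^{\rm alt}$ be the set of leaves at which $H_{0\ell}$ is false. The first assumption below is that of \citet{russo}. We replace it by the second.

\begin{assumption}\label{a:old}
A node is null if and only if every leaf below it is null.
\end{assumption}

\begin{assumption}\label{a:new}
The family $\{\Lf_g\cap\Lf^{\rm alt}\}_{g\in\I_0}$ is laminar.
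\end{assumption}

Under Assumption~\ref{a:old} all these sets are empty, so Assumption~\ref{a:new} holds. On a laminar hierarchy, Assumption~\ref{a:new} holds for every distribution of the data.

\begin{prop}\label{p:tree}
Under Assumption~\ref{a:new}, the FWER is at most $\alpha$ for any choice of the statistics $T_g$. In particular, on a laminar hierarchy the FWER is at most $\alpha$ however the effects cancel.
\end{prop}

\subsection{General hierarchies and co-occurring outcomes}\label{s:general}
An \emph{axis} is a set of nodes whose leaf sets form a laminar family. An axis \emph{uses} a leaf if that leaf lies below one of its nodes. Three numbers describe how far a hierarchy is from being laminar.
\begin{itemize}
\item The \emph{axial number} $d$ is the smallest integer for which $\G$ can be partitioned into axes so that every leaf is used by at most $d$ of them. The total number of axes is unrestricted.
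\item The \emph{width} $w$ is the largest number of nodes of $\G$ that share a leaf and whose leaf sets are pairwise not nested.
\item The number $m$ is the largest number of nodes of $\G$ that share a leaf and of which each has a leaf lying below none of the others.
\end{itemize}
It follows from the definitions that $m\le w\le d$. All three equal one on a laminar hierarchy, and $m\ge2$ otherwise.

Suppose that at most one path joins any leaf to any root. Two nodes below the same root that share a leaf then lie on one path, so the nodes below a root form an axis. Assigning each node to one root above it shows that $d$ is at most the largest number of roots above a leaf. MedDRA is designed in this way, since a preferred term reaches each of its system organ classes by a single route \citep{meddra}.

Now consider the Poisson TBSS. Its reference counts $O^*_\ell\sim\mathrm{Poisson}(E_\ell)$ are independent, with $E_\ell>0$, and $O_g^*$ and $E_g$ denote sums over $\Lf_g$. We allow the observed outcomes to co-occur. For each non-empty $S\subseteq\Lf$, let $Z_S\sim\mathrm{Poisson}(\mu_S)$ be the number of individuals whose set of outcomes is exactly $S$. These variables are independent and the means $\mu_S\ge0$ are arbitrary. An individual is counted once at each node, so that
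\[
O_g=\sum_{S:\,S\cap\Lf_g\ne\emptyset}Z_S,\qquad \mu_g=\E[O_g].
\]
Independent leaves correspond to $\mu_S=0$ for all $|S|>1$.

The two-sided test uses $T_g=E_g-O_g+O_g\log(O_g/E_g)$. Write $T_g^+=T_g\ind\{O_g>E_g\}$ and $T_g^-=T_g\ind\{O_g<E_g\}$. The one-sided test uses $T_g^+$ in place of $T_g$, both for the data and for the replicates. Put
\[
\I^+=\{g\in\G:\mu_g\le E_g\},\qquad \I^-=\{g\in\G:\mu_g\ge E_g\}.
\]
For the one-sided test, every alert in $\I^+$ counts as an error. For the two-sided test we count alerts with $g\in\I^+$ and $O_g>E_g$, and alerts with $g\in\I^-$ and $O_g<E_g$. These include all alerts at nodes with $\mu_g=E_g$, and also all alerts in the wrong direction.

\begin{prop}\label{p:upper}
The following bounds hold for every hierarchy, all expected counts and all true means.
\begin{enumerate}
\item[(a)] The one-sided Poisson TBSS has $\mathrm{FWER}\le1-(1-\alpha)^d$.
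\item[(b)] The two-sided Poisson TBSS has $\mathrm{FWER}\le2\{1-(1-\alpha)^{d/2}\}\le d\alpha$ if $d\ge2$. If $d=1$, it has $\mathrm{FWER}\le\alpha$ for independent leaves, and $\mathrm{FWER}\le2\{1-(1-\alpha)^{1/2}\}$ for co-occurring outcomes and exact p-values.
\end{enumerate}
The bound in (a) also holds for the general independent leaves and the hypotheses $H_{0g}$ of Section~\ref{s:fwer}, if the summaries are scalar and the statistics are non-decreasing.
\end{prop}

These bounds do not depend on the number of nodes or on the depth of the hierarchy. On a tree, part (a) gives level $\alpha$ with neither Assumption~\ref{a:old} nor independent leaves.

\subsection{The worst case}
For a given hierarchy, let $F(\alpha)$ be the supremum of the FWER of the one-sided Poisson TBSS with exact p-values, over all expected counts and true means.

\begin{prop}\label{p:worst}
Fix a hierarchy.
\begin{enumerate}
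\item[(a)] For $0<\alpha<1/2$ we have $F(\alpha)\ge1-(1-\alpha)^m$. The same lower bound holds for the two-sided test. Both remain true if the leaves must be independent and only alerts at nodes with $\mu_g=E_g$ count as errors.
\item[(b)] We have $\limsup_{\alpha\to0}F(\alpha)/\alpha\le w$.
\end{enumerate}
\end{prop}

\begin{cor}\label{c:main}
Let $0<\alpha<1/2$ and use exact p-values.
\begin{enumerate}
\item[(i)] The Poisson TBSS with independent leaves, one- or two-sided, has FWER at most $\alpha$ for all expected counts and true means if and only if the hierarchy is laminar. Otherwise the supremum of its FWER is at least $2\alpha-\alpha^2$.
\item[(ii)] Suppose that at most one path joins any leaf to any root, that the roots are tested, and that each root has a leaf below no other root. Then $d$ is the largest number of roots above a leaf, and
\[
F(\alpha)=1-(1-\alpha)^d .
\]
\item[(iii)] Suppose that each $g\in\G$ has a leaf, such as an ``unspecified'' code, that lies only below nodes $h$ with $\Lf_h\supseteq\Lf_g$. Then $F(\alpha)/\alpha\to w$ as $\alpha\to0$.
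\end{enumerate}
\end{cor}

\subsection{A calibration that is valid on every hierarchy}
By Proposition~\ref{p:upper}, running the one-sided test at level $1-(1-\alpha)^{1/d}$ gives FWER at most $\alpha$. This pays for the most heavily shared leaf everywhere in the hierarchy. A finer correction is to partition $\G$ into axes $\Ax_1,\dots,\Ax_J$, draw an independent set of reference counts $O^{*j}$ for each axis, and replace $T^*$ in \eqref{e:pv} by
\[
\widetilde T=\max_{1\le j\le J}\ \max_{g\in\Ax_j}T_g^+(O_g^{*j}).
\]
The observed statistics are unchanged. Denote the resulting p-values by $\widetilde\pv_g$.

\begin{prop}\label{p:repair}
In the Poisson model of Section~\ref{s:general}, the one-sided test based on $\widetilde\pv_g$ has FWER at most $\alpha$ on every hierarchy. If the partition attains the axial number, the exact p-values satisfy
$\pv_g\le\widetilde\pv_g\le1-(1-\pv_g)^d$.
\end{prop}

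Thus the calibration agrees with the usual one on a tree, and it finds every alert that the reduced level would find.

\section{Tree-based scan statistics with time-to-event data}\label{s:surv}
In a comparative study the reference distribution is computed from the data, so the critical value is random and a separate argument is needed. We consider three designs. In each we define when a set $K$ of leaves is \emph{null}. The hypothesis $H_{0g}$ states that $\Lf_g$ is null, and $\I_0$, $\Lf^{\rm alt}$ and Assumption~\ref{a:new} are read accordingly. The p-values are those of \eqref{e:pv}, with the replicates drawn conditionally on the data.

\subsection{The Cox TBSS}
Individual $i$ has a fixed exposure $A_i\in\{0,1\}$ and a fixed stratum $s_i$, such as a matched pair or a propensity score stratum. The records of different individuals are independent, and their distribution depends only on $(s_i,A_i)$. A replicate permutes the exposures uniformly within strata, using the same permutation at all nodes. The statistic $T_g$ may be any function of the times, event indicators, exposures and strata at node $g$ that ignores the order of the individuals. This covers the unweighted and weighted partial likelihood ratios of \citet{russo}.

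\emph{Design A (one leaf per individual).} A record consists of a leaf $L_i$, an observed time $U_i$ and an event indicator $\delta_i$. Node $g$ contains the records with $L_i\in\Lf_g$. The set $K$ is null if, in every stratum, the measure $\pr\{L_i\in K,\ (U_i,\delta_i)\in\cdot\,\}$ is the same for both exposures. Effects can cancel when a stratum spans several leaves.

\emph{Design B (full event histories).} Individual $i$ has a variable $V_i$ that contains the censoring time and may contain an unobserved frailty. Within a stratum, its distribution does not depend on the exposure. Given $V_i$, the event times $Y_i^{(\ell)}$, $\ell\in\Lf$, are independent with finite cumulative hazards $\Lambda_{A_i}^{(\ell)}(t\mid s_i,V_i)$. Node $g$ uses the earliest event $\min_{\ell\in\Lf_g}Y_i^{(\ell)}$, subject to censoring. The set $K$ is null if $\sum_{\ell\in K}\Lambda_1^{(\ell)}=\sum_{\ell\in K}\Lambda_0^{(\ell)}$ identically. Thus $H_{0g}$ states that the two groups have the same conditional hazard at node $g$.

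\subsection{The exponential survival TBSS}
\emph{Design C (event rates).} Let $y_a(t)$ be the number of individuals of group $a$ under follow-up at time $t\in[0,\tau]$. It is treated as fixed and is common to all leaves, but it may differ arbitrarily between the groups. The events of leaf $\ell$ in group $a$ form independent Poisson processes with integrable intensities $y_a(t)\lambda_a^{(\ell)}(t)$. The set $K$ is null if $\sum_{\ell\in K}\lambda_1^{(\ell)}=\sum_{\ell\in K}\lambda_0^{(\ell)}$ identically. The statistic $T_g$ is any function of the times and exposure labels of the events at node $g$.

A replicate keeps the time $t$ and the leaf of each event, and labels it as exposed with probability $\pi(t)=y_1(t)/\{y_0(t)+y_1(t)\}$, independently across events. Conditioning on the pooled events is a classical device, used for scans by \citet{picard}. With constant rates one may use the constant probability $\pi=W_1/(W_0+W_1)$ and any statistic of the event counts $N_a^{(g)}$, where $W_a=\int y_a$ is the person-time. This applies to the likelihood ratio of the exponential TBSS,
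\begin{equation}\label{e:exp}
T_g^{\rm exp}=2\Bigg\{\sum_{a=0,1}N_a^{(g)}\log\frac{N_a^{(g)}}{W_a}-\big(N_0^{(g)}+N_1^{(g)}\big)\log\frac{N_0^{(g)}+N_1^{(g)}}{W_0+W_1}\Bigg\}.
\end{equation}
The resulting procedure replaces the Poisson draws in Algorithm~2 of \citet{russo} by a binomial split of each leaf total, and it needs the same data summaries.

\begin{prop}\label{p:surv}
In each of Designs A, B and C, and for every sample size, the FWER is at most $\alpha$ under Assumption~\ref{a:new}. In particular, it is at most $\alpha$ on every laminar hierarchy. On a hierarchy that is the union of $J$ axes, it is at most $J\alpha$.
\end{prop}

\begin{prop}\label{p:survlow}
Consider Design C with constant rates, the statistic \eqref{e:exp}, exact p-values and $0<\alpha<1/2$. The supremum of the FWER over rates and person-times is at least $1-(1-\alpha)^m$. This holds both for relabeling and for the parametric bootstrap of \citet{russo}. Hence neither method controls the FWER on a hierarchy that is not laminar.
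\end{prop}

\section{Numerical illustration}\label{s:num}
The loss of control can be checked by hand. Take three leaves $0,1,2$ and two parents with $\Lf_g=\{0,1\}$ and $\Lf_h=\{0,2\}$. Test all five nodes with the one-sided Poisson TBSS at $\alpha=0.05$, with expected counts $(0.048,0.001,0.001)$. A replicate contains an event with probability $1-e^{-0.05}=0.0488$, so every node with an observed event is an alert. If the true means are $(0,0.049,0.049)$, both parents are exactly null, and the FWER is $1-e^{-0.098}=0.0934$. With the axes $\{0,1,g\}$ and $\{2,h\}$, the calibration of Proposition~\ref{p:repair} gives a parent with one event the p-value $0.0934$, so it is no longer an alert.

Small counts are not the cause, since the construction behind Proposition~\ref{p:worst}(a) lets the expected counts at the null nodes tend to infinity. Table~\ref{t:bounds} shows the size of the bounds.

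\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Axial number $d$ & 1 & 2 & 3 & 5\\
\midrule
One-sided bound (sharp) & 0.0500 & 0.0975 & 0.1426 & 0.2262\\
Two-sided bound, independent leaves & 0.0500 & 0.1000 & 0.1481 & 0.2407\\
Two-sided bound, co-occurring outcomes & 0.0506 & 0.1000 & 0.1481 & 0.2407\\
\bottomrule
\end{tabular}
\caption{Bounds of Proposition~\ref{p:upper} for exact p-values at $\alpha=0.05$. Under the conditions of Corollary~\ref{c:main}(ii), the first row is also a lower bound for the two-sided worst case.}
\label{t:bounds}
\end{table}

\section{Discussion}\label{s:disc}
Assumption~\ref{a:old} concerns the unknown effects of a drug, whereas laminarity and the axial number are properties of the coding system. On a tree, alerts can be interpreted node by node without ruling out cancellation. On a multi-axial hierarchy this interpretation requires either an assumption on the effects or a corrected calibration. Our extremal examples use large effects of opposite sign and, in Proposition~\ref{p:survlow}, a much larger comparator group. They identify the best possible guarantee and need not describe a typical study.

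We have not determined $F(\alpha)$ for every hierarchy. It always lies between $1-(1-\alpha)^m$ and $1-(1-\alpha)^d$, and we do not know whether $d$ can be replaced by $w$ at fixed $\alpha$. Proposition~\ref{p:worst}(b) proves this to first order in $\alpha$. The time-to-event results concern hypotheses of equality, and Designs A and B do not cover censoring that depends on the exposure. We give no finite-sample upper bound for the two bootstrap procedures of \citet{russo}.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Preliminaries}
We use three classical results. In the first two, $Q_1,\dots,Q_J$ are events determined by finitely many independent real random variables.
\begin{itemize}
\item \emph{Harris's inequality} \citep{harris,epw}. If the events are all increasing or all decreasing, then $\pr(\bigcap_jQ_j)\ge\prod_j\pr(Q_j)$. Consequently, if $Q_1$ is increasing and $Q_2$ is decreasing, then $\pr(Q_1\cap Q_2)\le\pr(Q_1)\pr(Q_2)$.
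\item \emph{Finner's inequality} \citep{finner}. If each $Q_j$ depends on a specified subset of the variables, and each variable belongs to at most $d$ of these subsets, then $\pr(\bigcap_jQ_j)^d\le\prod_j\pr(Q_j)$.
\item \emph{Dilworth's theorem} \citep{dilworth}. A finite partially ordered set with no $w+1$ pairwise incomparable elements is a union of at most $w$ chains.
\end{itemize}

In Section~\ref{s:tbss}, both p-values in \eqref{e:pv} are non-increasing in the observed statistic. The alerts are therefore the nodes with $T_g\in\Cr$, where $\Cr$ is an upper half-line, possibly empty. It is non-random for exact p-values and independent of the data for Monte Carlo p-values. For a fresh replicate $T^*$, set $u=\pr(T^*\in\Cr\mid\Cr)$. The p-value of $T^*$ is valid, in the Monte Carlo case because $T^*,T^{(1)},\dots,T^{(R)}$ are exchangeable. Hence
\begin{equation}\label{e:u}
\E[u]\le\alpha .
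\end{equation}
In the proofs of Propositions~\ref{p:tree}, \ref{p:upper} and~\ref{p:repair} we condition on $\Cr$ and average at the end.

\section{Proof of Proposition~\ref{p:tree}}
\begin{lemma}\label{l:blocks}
Suppose that certain subsets of $\Lf$ are called null, and that $K\setminus K'$ is null whenever $K'\subseteq K$ are both null. Let $\Lf^{\rm alt}$ be the set of leaves $\ell$ for which $\{\ell\}$ is not null. Let $\Hs$ be a set of nodes with null leaf sets such that $\{\Lf_g\cap\Lf^{\rm alt}\}_{g\in\Hs}$ is laminar. Then there are pairwise disjoint null sets, called \emph{blocks}, such that every $\Lf_g$ with $g\in\Hs$ is a union of blocks.
\end{lemma}
\begin{proof}
Removing the null leaves of $\Lf_g$ one at a time shows that $\Lf_g\cap\Lf^{\rm alt}$ is null for $g\in\Hs$. Let $K$ be a non-empty member of this laminar family. The maximal members strictly contained in $K$ are disjoint, so removing them one at a time leaves a null set $K^\circ$. The set $K^\circ$ consists of the leaves for which $K$ is the smallest member containing them. The sets $K^\circ$ are therefore disjoint, and each member of the family is a union of them. Take as blocks the non-empty sets $K^\circ$ and the null singletons.
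\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tree}]
For $K\subseteq\Lf$, let $\phi_K$ and $\phi_K^*$ be the Laplace transforms of $\sum_{\ell\in K}D^{(\ell)}$ and $\sum_{\ell\in K}D_*^{(\ell)}$. The summaries are non-negative, so these transforms are finite and strictly positive on the non-negative orthant, and they determine the distributions. Call $K$ null if $\phi_K=\phi_K^*$. If $K'\subseteq K$ are null, independence gives
\[
\phi_{K\setminus K'}=\phi_K/\phi_{K'}=\phi_K^*/\phi_{K'}^*=\phi^*_{K\setminus K'} .
\]
Lemma~\ref{l:blocks} thus applies with $\Hs=\I_0$. The sums over the blocks are independent, and each has its reference distribution. It follows that
\begin{equation}\label{e:pivot}
(D^{(g)})_{g\in\I_0}\eqd(D_*^{(g)})_{g\in\I_0}.
\end{equation}
Given $\Cr$, the probability of a false alert is $\pr\{\max_{g\in\I_0}T_g(D_*^{(g)})\in\Cr\}\le u$. Now use \eqref{e:u}.
\end{proof}

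\section{Proofs of Propositions~\ref{p:upper} and~\ref{p:repair}}
Cases (i) and (ii) of the next lemma are orthant comparisons of the kind studied by \citet{st}. We give a direct proof that also covers limits on both sides.

\begin{lemma}\label{l:axis}
In the Poisson model, let $\Ax$ be an axis. For $g\in\Ax$, let $a_g\in\{0,1,\dots\}$ and $b_g\in\{0,1,\dots,\infty\}$, where $a_g>0$ only if $g\in\I^-$ and $b_g<\infty$ only if $g\in\I^+$. Suppose that (i) all $a_g=0$, or (ii) all $b_g=\infty$, or (iii) the leaves are independent. Then
\[
\pr(a_g\le O_g\le b_g\text{ for all }g\in\Ax)\ \ge\ \pr(a_g\le O_g^*\le b_g\text{ for all }g\in\Ax).
\]
\end{lemma}
\begin{proof}
Put $\nu_{\{\ell\}}=E_\ell$, and $\nu_S=0$ for $|S|>1$. For a collection $\mathcal K$ of sets $S$, write $\mu(\mathcal K)$ and $\nu(\mathcal K)$ for the sums of $\mu_S$ and $\nu_S$ over $\mathcal K$. Let $Z^t$ have independent Poisson coordinates with means $t\mu_S+(1-t)\nu_S$, for $0\le t\le1$. For a vector $z=(z_S)$ with node counts $o_g$, let $f(z)$ indicate that all the limits are met. Differentiating the Poisson probabilities gives
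\[
\frac{d}{dt}\E[f(Z^t)]=\E[\Delta(Z^t)],\qquad
\Delta(z)=\sum_S(\mu_S-\nu_S)\{f(z+e_S)-f(z)\},
\]
where $e_S$ is a unit vector. It suffices to prove that $\Delta(z)\ge0$ for every $z$. Call a node of $\Ax$ \emph{full} if $o_g=b_g$ and \emph{short} if $o_g<a_g$. Full nodes belong to $\I^+$ and short nodes belong to $\I^-$.

Suppose that $f(z)=1$. Then $\Delta(z)=\nu(\mathcal K)-\mu(\mathcal K)$, where $\mathcal K$ consists of the sets $S$ that meet the leaf set of some full node. By laminarity, the union of these leaf sets is a disjoint union $\Lf_{h_1}\cup\dots\cup\Lf_{h_k}$ with every $h_i$ full. Hence
\[
\mu(\mathcal K)\le\sum_i\mu_{h_i}\le\sum_iE_{h_i}=\nu(\mathcal K).
\]

Suppose that $f(z)=0$. Then $\Delta(z)=\mu(\mathcal K)-\nu(\mathcal K)$, where now $\mathcal K=\{S:f(z+e_S)=1\}$. If $\mathcal K$ contains no singleton, then $\nu(\mathcal K)=0$ and we are done. This is always so in case (i). Otherwise let $\{\ell\}\in\mathcal K$. Then $z$ exceeds no upper limit, some node is short, and every short node is short by exactly one. So $\mathcal K$ consists of the sets that meet every short node and no full node. All short nodes contain $\ell$, so they are nested. Let $g$ be a smallest one. In case (ii) there are no full nodes, and $\Delta(z)=\mu_g-E_g\ge0$. In case (iii) only singletons contribute. No full node contains $\ell$, so each full node lies inside $\Lf_g$ or is disjoint from it. Write the union of those inside as a disjoint union of $\Lf_{h_1},\dots,\Lf_{h_k}$ with every $h_i$ full. Then
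\[
\Delta(z)=(\mu_g-E_g)+\sum_i(E_{h_i}-\mu_{h_i})\ge0. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:power}
Let $\Hs\subseteq\I^+$ be partitioned into axes so that each leaf is used by at most $c$ of them. For any limits $b_g$,
\[
\pr(O_g\le b_g\text{ for all }g\in\Hs)\ \ge\ \pr(O_g^*\le b_g\text{ for all }g\in\Hs)^c .
\]
The same holds for $\Hs\subseteq\I^-$ and the events $O_g\ge a_g$.
\end{lemma}
\begin{proof}
Let $Q_j$ and $Q_j^*$ be the events that the observed and the reference counts meet the limits on the $j$th axis. The $Q_j$ are monotone in the same direction in the independent variables $Z_S$. The event $Q_j^*$ depends only on the leaves used by the $j$th axis. Harris's inequality, Lemma~\ref{l:axis} and Finner's inequality give, in this order,
\begin{equation}\label{e:chain}
\pr\Big(\bigcap_jQ_j\Big)\ge\prod_j\pr(Q_j)\ge\prod_j\pr(Q_j^*)\ge\pr\Big(\bigcap_jQ_j^*\Big)^c. \qedhere
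\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
The statistics are non-negative, so $0\notin\Cr$. Since $T_g^+$ is non-decreasing in $O_g$ and $T_g^-$ is non-increasing, the events $\{T_g^+\notin\Cr\}$ and $\{T_g^-\notin\Cr\}$ have the forms $\{O_g\le b_g\}$ and $\{O_g\ge a_g\}$.

(a) By Lemma~\ref{l:power} with $\Hs=\I^+$ and $c=d$, the conditional probability of an error is at most $1-(1-u)^d$. This function of $u$ is increasing and concave, so Jensen's inequality and \eqref{e:u} give the bound.

(b) Let $x$ be the probability that the reference counts satisfy $T_g^+\notin\Cr$ for all $g\in\I^+$. Let $y$ be the probability that they satisfy $T_g^-\notin\Cr$ for all $g\in\I^-$. The first event is decreasing, the second is increasing, and both occur if $T^*\notin\Cr$. Harris's inequality gives $xy\ge1-u$. By Lemma~\ref{l:power}, applied to each direction, the conditional probability of an error is at most
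\[
(1-x^d)+(1-y^d)\le2-2(xy)^{d/2}\le2\{1-(1-u)^{d/2}\}.
\]
For exact p-values we have $u\le\alpha$, which gives the stated bound for all $d\ge1$. For $d\ge2$ the right side is increasing and concave in $u$, and is at most $du$. Jensen's inequality then covers Monte Carlo p-values. If $d=1$ and the leaves are independent, case (iii) of Lemma~\ref{l:axis} with $\Ax=\G$ bounds the conditional probability of an error by $u$.

For the last assertion, let $Q_j$ be the event that there is no alert at a null node of the $j$th axis, and define $Q_j^*$ likewise. These events are decreasing in the independent leaf summaries. By \eqref{e:pivot}, applied to one axis at a time, $\pr(Q_j)=\pr(Q_j^*)$. So \eqref{e:chain} holds with $c=d$, and we conclude as in (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:repair}]
Define $\Cr$ and $u$ from $\widetilde T$, so that \eqref{e:u} still holds. Let $Q_j$ be the event that there is no alert in $\Ax_j\cap\I^+$. The first two steps of \eqref{e:chain} give
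\[
\pr\Big(\bigcap_jQ_j\Big)\ge\prod_j\pr(Q_j^*)\ge\pr(\widetilde T\notin\Cr)=1-u,
\]
which proves the first claim. Next, $\pr(\widetilde T<t)=\prod_j\pr\{\max_{g\in\Ax_j}T_g^+(O_g^*)<t\}$ for every $t$. This product is at most $\pr(T^*<t)$ by Harris's inequality, and at least $\pr(T^*<t)^d$ by Finner's inequality. Take $t$ to be the observed statistic.
\end{proof}

\section{Proofs of Proposition~\ref{p:worst} and Corollary~\ref{c:main}}
\begin{proof}[Proof of Proposition~\ref{p:worst}(a)]
Let $g_1,\dots,g_m$ share the leaf $\ell_0$, and let $\ell_j$ lie below $g_j$ and below no other $g_i$. Set $E_{\ell_0}=n$, and $E_\ell=1/n$ for all other leaves. Set $\mu_{\{\ell_j\}}=E_{g_j}$ for $1\le j\le m$, and let all other $\mu_S$ be zero. Then $\mu_{g_j}=E_{g_j}$, and the counts $O_{g_1},\dots,O_{g_m}$ are independent.

Let $\xi$ be standard normal. Put $G=\max(\xi,0)^2/2$ for the one-sided test and $G=\xi^2/2$ for the two-sided test. By the central limit theorem and a Taylor expansion, the observed statistics at $g_1,\dots,g_m$ converge in distribution to independent copies of $G$ as $n\to\infty$.

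In a replicate, all leaves other than $\ell_0$ are empty with probability tending to one. On that event, the statistics of the nodes that do not contain $\ell_0$ tend to zero. All other nodes have the same count $O^*_{\ell_0}$ and expected count $n+o(1)$. Hence $T^*$ converges in distribution to a single copy of $G$.

Choose $t>0$ with $\pr(G\ge t)<\alpha$. For large $n$, every node with statistic at least $t$ is an alert. The lower limit of the FWER is therefore at least $1-\pr(G<t)^m$. Since $\alpha<1/2$, we can take $\pr(G\ge t)$ arbitrarily close to $\alpha$.
\end{proof}

Part (b) rests on the fact that rare exceedances at two substantially different nodes seldom occur together. Write $\theta_{gh}=E_g^{-1}\sum_{\ell\in\Lf_g\setminus\Lf_h}E_\ell$.

\begin{lemma}\label{l:rare}
Consider a sequence of expected counts, integer thresholds and levels $\alpha\to0$ such that $B_g=\{O_g^*\ge k_g\}$ and $B_h=\{O_h^*\ge k_h\}$ have probability at most $\alpha$. If $k_g\to\infty$ and $\theta_{gh}$ is bounded away from zero, then $\pr(B_g\cap B_h)=o(\alpha)$.
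\end{lemma}
\begin{proof}
Write $k=k_g$, $\theta=\theta_{gh}$ and $\gamma=k-E_g$. We have $\gamma/\sqrt k\to\infty$, since otherwise the central limit theorem would keep $\pr(B_g)$ away from zero along a subsequence. Split $O_g^*=X+Y$, where $Y$ is the count on $\Lf_g\setminus\Lf_h$, and let $Y'$ be an independent copy of $Y$.

For $j\ge k$, the ratio of consecutive Poisson probabilities gives $\pr(O_g^*\ge j+1)\le(E_g/k)\pr(O_g^*\ge j)$. Therefore $\E[O_g^*-k\mid B_g]\le E_g/\gamma\le k/\gamma=o(\gamma)$. Given $B_g$, the variable $Y$ is stochastically at least $\mathrm{Binomial}(k,\theta)$, while $Y'$ is $\mathrm{Poisson}(\theta E_g)$. These two distributions have variance at most $k=o(\gamma^2)$. By the inequalities of Markov and Chebyshev, with conditional probability tending to one,
\[
O_g^*<k+\theta\gamma/3,\qquad Y>\theta k-\theta\gamma/3,\qquad Y'<\theta E_g+\theta\gamma/3 .
\]
Together these imply $X+Y'=O_g^*-Y+Y'<k$. With $q(X)=\pr(B_g\mid X)$, we obtain
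\[
\E[q(X)^2]=\pr(X+Y\ge k,\ X+Y'\ge k)=o(\alpha).
\]
Since $Y$ is independent of $(X,O_h^*)$, the Cauchy--Schwarz inequality gives
\[
\pr(B_g\cap B_h)=\E[q(X)\ind_{B_h}]\le\{\E[q(X)^2]\,\alpha\}^{1/2}=o(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:worst}(b)]
Take a sequence of levels $\alpha\to0$ and of parameters along which $\mathrm{FWER}/\alpha$ tends to $\limsup F(\alpha)/\alpha$. The hierarchy is finite and fixed, so we may pass to subsequences and assume that $\I^+$ does not vary. Node $g$ is an alert when $O_g\ge k_g$, for some integer $k_g\ge1$. The events $B_g=\{O_g^*\ge k_g\}$ satisfy $\pr(\bigcup_gB_g)\le\alpha$. We may assume that every $\pr(B_g)/\alpha$ and every $\theta_{gh}$ converges, and that each $k_g$ is constant or tends to infinity.

For $g\in\I^+$ the count $O_g$ is Poisson with mean at most $E_g$, so $\pr(O_g\ge k_g)\le\pr(B_g)$. Discarding the nodes with $\pr(B_g)=o(\alpha)$ thus changes the FWER by $o(\alpha)$. Divide the remaining nodes of $\I^+$ into classes. Nodes with constant thresholds are in the same class if their thresholds are equal. Nodes with diverging thresholds are in the same class if $\theta_{gh}\to0$ and $\theta_{hg}\to0$, which is an equivalence relation.

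\emph{Step 1: nodes $g,h$ in different classes satisfy $\pr(B_g\cap B_h)=o(\alpha)$.} If both thresholds diverge, this is Lemma~\ref{l:rare}, possibly with the roles exchanged. A node $h$ with constant threshold has $E_h\to0$ and $\pr(B_h)\sim E_h^{k_h}/k_h!$. Suppose that $k_g\to\infty$ and $k_h$ is constant. If $\theta_{gh}\to0$, then eventually $E_g\le2E_h$ and
\[
\pr(B_g)\le E_g^{k_g}\le(2E_h)^{k_h+1}=o(\alpha),
\]
so $g$ would have been discarded. Hence Lemma~\ref{l:rare} applies again. Finally, suppose that $k_g<k_h$ are constant. On $B_g\cap B_h$, either $O_g^*\ge k_g+1$, or $B_g$ occurs together with an event in $\Lf_h\setminus\Lf_g$. The probability of this is $\pr(B_g)\,O(E_g+E_h)=o(\alpha)$.

For a class $\Hs$, put $u_\Hs=\pr(\bigcup_{g\in\Hs}B_g)$. Step 1 and the second Bonferroni inequality give $\sum_\Hs u_\Hs\le\alpha+o(\alpha)$.

\emph{Step 2: an alert in class $\Hs$ has probability at most $w\,u_\Hs$.} If the class has a constant threshold, keep one node for each maximal leaf set. Counts increase with the leaf set, so this changes neither the event of an alert in $\Hs$ nor $u_\Hs$. The nodes kept are pairwise not nested. Taking each as its own axis, every leaf is used at most $w$ times. If the thresholds diverge, fix $g\in\Hs$. Eventually $\sum_{h\in\Hs}\theta_{gh}<1$, so all nodes of $\Hs$ share a leaf. By Dilworth's theorem, $\Hs$ can then be partitioned into at most $w$ chains under inclusion of leaf sets, and each chain is an axis. In both cases Lemma~\ref{l:power} bounds the probability of an alert by $1-(1-u_\Hs)^w\le w\,u_\Hs$.

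Summing over the classes gives $\mathrm{FWER}\le w\alpha+o(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Part (i) follows from Propositions~\ref{p:upper} and~\ref{p:worst}(a), since $d=1$ on a laminar hierarchy and $m\ge2$ otherwise. In (ii), let $\rho$ be the largest number of roots above a leaf. We saw in Section~\ref{s:general} that $d\le\rho$, and these $\rho$ roots show that $m\ge\rho$. So $m=d=\rho$ and the two bounds coincide. In (iii), take $w$ pairwise non-nested nodes with a common leaf. The special leaf of each lies below none of the others, so $m=w$. Now apply both parts of Proposition~\ref{p:worst}.
\end{proof}

\section{Proofs of Propositions~\ref{p:surv} and~\ref{p:survlow}}
\begin{proof}[Proof of Proposition~\ref{p:surv}]
In each design, the identity that defines a null set is additive over disjoint sets of leaves. Null sets are therefore closed under nested differences. Let $\Hs\subseteq\I_0$ be a non-empty set for which $\{\Lf_g\cap\Lf^{\rm alt}\}_{g\in\Hs}$ is laminar, and take the blocks of Lemma~\ref{l:blocks}. Let $M=\max_{g\in\Hs}T_g$, and let $M^{(r)}$ be the same maximum in replicate $r$. We find a $\sigma$-field given which $M,M^{(1)},M^{(2)},\dots$ are independent and identically distributed.

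In Design A, replace record $i$ by $(K,U_i,\delta_i)$ if $L_i$ lies in the block $K$, and by a fixed symbol if $L_i$ lies in no block. Within a stratum, the two exposure groups give the same measure to each block. They then give the same probability to the fixed symbol as well. In Design B, replace the record by $V_i$ and the times $\min_{\ell\in K}Y_i^{(\ell)}$, one for each block $K$. Given $V_i$, these times are independent, with cumulative hazards $\sum_{\ell\in K}\Lambda_{A_i}^{(\ell)}$ that do not depend on $A_i$.

In both designs the reduced records are thus independent and identically distributed within each stratum. Together with the exposures and strata, they determine $M$. Condition on the multiset of reduced records in every stratum. Their observed allocation to the exposure groups is then uniformly random, and each replicate is an independent allocation of the same kind.

In Design C, the events of a block $K$ in group $a$ form a Poisson process with intensity $y_a(t)\lambda^{(K)}(t)$, where $\lambda^{(K)}$ does not depend on $a$. These processes are independent across blocks and groups. Condition on the pooled event times of each block. By the marking property of Poisson processes, the observed labels are independent, and an event at time $t$ is exposed with probability $\pi(t)$. This is also how the replicate labels are drawn. With constant rates and statistics of the counts, condition instead on the total count of each block. The exposed counts of the blocks are then independent binomials with success probability $W_1/(W_0+W_1)$, in the data and in the replicates.

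In all cases, the p-value that compares $M$ with the $M^{(r)}$, or with their conditional distribution, is at most $\alpha$ with probability at most $\alpha$. We have $T^{(r)}\ge M^{(r)}$, and $T_g\le M$ for $g\in\Hs$. So every $\pv_g$ with $g\in\Hs$ is at least this p-value, and an alert in $\Hs$ has probability at most $\alpha$. Under Assumption~\ref{a:new}, take $\Hs=\I_0$. For the last claim, take $\Hs=\I_0\cap\Ax_j$ for each of the $J$ axes and add the bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:survlow}]
Fix $\varepsilon>0$. The two-sided case of the proof of Proposition~\ref{p:worst}(a) provides expected counts $E_\ell$, means $\mu_{\{\ell\}}$ and a number $t$ such that $\mu_{g_j}=E_{g_j}$ for all $j$ and
\[
\pr(T^*\ge t)<\alpha,\qquad \pr\Big(\max_jT_{g_j}>t\Big)>1-(1-\alpha)^m-\varepsilon .
\]
Set $\lambda_0^{(\ell)}=E_\ell$, $\lambda_1^{(\ell)}=\mu_{\{\ell\}}$ and $W_1=1$, and let $W_0\to\infty$. The nodes $g_j$ are null, and $N_0^{(\ell)}/W_0\to E_\ell$ in probability. If $N_1^{(g)}=o$ is fixed and $N_0^{(g)}/W_0\to E_g$, then \eqref{e:exp} converges to $2\{E_g-o+o\log(o/E_g)\}$. The observed statistics therefore converge jointly in distribution to $(2T_g)_{g\in\G}$.

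Let $N^{(\ell)}=N_0^{(\ell)}+N_1^{(\ell)}$. Under relabeling, the replicate exposed count of leaf $\ell$ is binomial with size $N^{(\ell)}$ and probability $1/(W_0+1)$. Under the bootstrap, the replicate count of group $a$ is Poisson with mean $N^{(\ell)}W_a/(W_0+1)$. In both cases the replicate exposed counts converge to independent $\mathrm{Poisson}(E_\ell)$ variables, and the replicate comparator counts divided by $W_0$ converge to $E_\ell$. So the conditional distribution of the replicate maximum converges weakly, in probability, to that of $2T^*$.

By the portmanteau theorem for the closed set $[2t,\infty)$, with probability tending to one every node with $T_g^{\rm exp}>2t$ is an alert. By the same theorem for the open set $(2t,\infty)$, the lower limit of the FWER is at least $\pr(\max_jT_{g_j}>t)$. Let $\varepsilon\to0$.
\end{proof}

\end{document}
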